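\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ot}{\widetilde O}
\newcommand{\bg}{\bm\gamma}
\begin{document}

\title{Monotonic ramps generate cat states in logarithmic time in bosonic Josephson junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how fast a bosonic Josephson junction of $N$ atoms can be entangled when its nonlinearity $\chi$ is fixed and its Rabi coupling may only decrease. For attractive interaction, we construct smooth monotonic schedules of bounded slope that produce the NOON state within $|\chi|Nt_f\le4.1\ln N$, with fidelity tending to one as $N\to\infty$. This is exponentially shorter than the time scale $N^{1/3}$ set by the critical gap. It is optimal up to a constant factor, even among nonmonotonic schedules. For repulsive interaction no such speedup exists: at every $N$, a monotonic schedule needs $\chi Nt_f\ge\pi/(2\xi_S)-2\sqrt2$ to reach the spin squeezing parameter $\xi_S$, and the constant $\pi/2$ is sharp. All results are analytic.
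\end{abstract}

\maketitle

\section{Introduction}

Spin squeezed states and cat states allow an atom interferometer to beat the standard quantum limit, and the largest cat state, the NOON state, attains the Heisenberg limit~\cite{Pezze}. Both are fragile, so the time spent on generating them largely decides how big they can be. In a bosonic Josephson junction of $N$ atoms with nonlinearity $\chi$, the natural measure of this time is $\tau_f=|\chi|Nt_f$.

One-axis twisting~\cite{KU} produces a cat state at $\tau_f=\pi N/2$~\cite{MS}. With a constant Rabi coupling added, the condensate splits along a classical separatrix in a time of order $\ln N$~\cite{Micheli}. The two wave packets are badly deformed, however, and the fidelity to a cat state is low for large $N$~\cite{Yukawa}.

High fidelity can be obtained by lowering the Rabi coupling adiabatically~\cite{Cirac}. The sweep then crosses a critical point, where the gap between levels of equal parity closes as $N^{-1/3}$~\cite{Caneva08}. Counterdiabatic driving helps, but it needs an extra interaction~\cite{Hatomura18}. Hatomura~\cite{Hatomura19} therefore applied the quantum adiabatic brachistochrone, which changes only the schedule of the Rabi coupling. The resulting schedules are smooth and monotonic, and in simulations with $N\le150$ they outperform linear ramps for both cat-like and spin squeezed states. That work leaves open how fast a monotonic schedule can be.

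Numerical optimization has since been pursued without the constraint of monotonicity. The sequences of Refs.~\cite{Huang,Carrasco} have $\tau_f\propto N^{1/2}$. Wen and Liu~\cite{Wen} obtain a mean fidelity of $0.999$ for $N\le2000$ using oscillating schedules with $\tau_f=4.7N^{1/3}$, a scaling identified earlier as the speed limit of this model~\cite{Caneva11}. Shorter times are known when more controls are available. Building on a protocol of Yin~\cite{Yin}, Shou \textit{et al.}~\cite{Shou} proved that $\tau_f=O(\ln N)$ suffices for fidelity $1-o(1)$, which matches the general lower bound~\cite{CLY,Yin}. They solve the more general task of encoding a qubit, and they use two-axis twisting of both signs, a control qubit, and two separately addressed registers. For squeezing, both optimized splitting~\cite{Grond} and quenches~\cite{JD,Zhang} are known to improve on slow ramps.

In this paper, we prove that logarithmic time is attainable in the restricted setting of Ref.~\cite{Hatomura19}: fixed nonlinearity, no additional term, and a single smooth, monotonically decreasing coupling. Our schedules are not adiabatic. The wave packets travel around the separatrix, and two small downward steps of the coupling act on them as lenses. Focusing by a timed force is familiar from delta-kick cooling~\cite{Ammann}, and reshaping a profile by two phase elements is familiar from optics~\cite{Frieden}. What we show is that both lenses can be made of downward steps alone, with the accuracy needed for unit fidelity. We also prove a sharp speed limit for monotonic generation of spin squeezed states.

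Section~\ref{Sec.methods} introduces the model and the tools. Section~\ref{Sec.setups} specifies the schedules. Cat states are treated in Sec.~\ref{Sec.cat} and spin squeezed states in Sec.~\ref{Sec.squeezed}. Section~\ref{Sec.summary} contains a summary and the limitations of the results.

\section{Methods}\label{Sec.methods}

\subsection{Bosonic Josephson junctions}

The junction is a spin of size $J=N/2$ with the Hamiltonian $\hbar\chi J_z^2+\hbar\Omega J_x$, where $\Omega\le0$. In terms of $\tau=|\chi|Nt$ and $\lambda=|\Omega|/(|\chi|N)$, the evolution $\mathcal U$ is generated by
\begin{equation}
\mathcal H=\frac{\mathrm{sgn}(\chi)}{N}J_z^2-\lambda(\tau)J_x .
\end{equation}
The parameter $\lambda$ is $|\Lambda^{-1}|$ in Ref.~\cite{Hatomura19}. We regard the atoms as $N$ spins one half in a symmetric state. The parity $\Pi=\sigma_x^{\otimes N}$ is conserved. In the rest of this section, $\chi<0$.

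We write $C$ and $c$ for positive constants independent of $N$, and $a\asymp b$ for $cb\le a\le Cb$. The symbol $\Ot(a)$ denotes a quantity bounded by $Ca(\ln N)^C$.

\subsection{Motion near the separatrix}

The mean-field equations for the Bloch vector $\bg=(x,y,z)$ are
\begin{equation}
\dot x=zy,\qquad\dot y=(\lambda-x)z,\qquad\dot z=-\lambda y.
\label{Eq.mf}
\end{equation}
The energy measured from the fixed point $\hat{\bm x}=(1,0,0)$ satisfies
\begin{equation}
E=\lambda(1-x)-z^2/2,\qquad\dot E=\dot\lambda(1-x).
\label{Eq.energy}
\end{equation}

Let $\lambda\in[0.3,0.7]$ be constant. Then $\hat{\bm x}$ is a saddle with exponent $\kappa=\sqrt{\lambda(1-\lambda)}$, and
\begin{equation}
\dot z^2=2\lambda E-E^2+(\kappa^2-E)z^2-z^4/4\equiv(z_+^2-z^2)(z^2-z_-^2)/4 .
\end{equation}
For small $E<0$, the solution with $z>0$ is $z=z_+\mathrm{dn}[z_+(\tau-s)/2]$, with complementary modulus $k'=z_-/z_+$~\cite{Raghavan}. We call $s$ a peak time. We use the expansion
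$\mathrm{dn}\,w=(\pi/2\mathsf K')\sum_{l\in\mathbb Z}\mathrm{sech}[\pi(w-2l\mathsf K)/2\mathsf K']$,
where $\mathsf K$ and $\mathsf K'$ are the complete elliptic integrals~\cite{Boyd}. It gives
\begin{equation}
z=4\nu\sum_{l\ge0}\left[\frac{q^lU}{1+q^{2l}U^2}+\frac{q^lV}{1+q^{2l}V^2}\right],\qquad U=e^{\nu(\tau-s)},\quad UV=q .
\label{Eq.chart}
\end{equation}
Here $\nu=\pi z_+/4\mathsf K'$ and $q=e^{-\pi\mathsf K/\mathsf K'}=k'^2/16+O(k'^4)$ are analytic in $\lambda$ and in $E$ near $E=0$, with
\begin{equation}
\nu=\kappa+O(E),\qquad q=-c_0E+O(E^2),\qquad c_0=\lambda/(32\kappa^4).
\end{equation}
The components $y$ and $x$ follow from Eqs.~(\ref{Eq.mf}) and (\ref{Eq.energy}).

By analytic continuation, Eq.~(\ref{Eq.chart}) solves Eq.~(\ref{Eq.mf}) also for small complex $E$ and small $\mathrm{Im}\,s$. It provides two holomorphic charts, uniformly in $\lambda$. Near the saddle, $(U,V)$ are coordinates, because $z\simeq4\kappa(U+V)$ and $\dot z\simeq4\kappa^2(U-V)$. Near a compact arc of the separatrix, $(s,E)$ are coordinates at any given time, because $s$ moves the point along the orbit and $E$ moves it across.

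From now on, $\kappa$ and $c_0$ refer to a value $\lambda_0\in[0.4,0.6]$, and all bounds are uniform in $\lambda_0$. Its separatrix orbit $\bm\Gamma(\tau)$ has
\begin{equation}
z=2\kappa\,\mathrm{sech}\,\kappa\tau,\qquad1-x=G(\tau)\equiv2(1-\lambda_0)\,\mathrm{sech}^2\kappa\tau .
\end{equation}
Suppose that $\lambda-\lambda_0$ and $E$ are $\Ot(N^{-1/2})$, and that $\mathrm{Re}\,E\le-1/N$. The interval between successive peaks is then
\begin{equation}
-\nu^{-1}\ln q=-\kappa^{-1}\ln(-c_0E)+\Ot(N^{-1/2}).
\label{Eq.period}
\end{equation}

\begin{lemma}\label{L.step}
Let $\lambda$ pass between two constant values in a window $|\tau-T|\le L=O(\ln\ln N)$, with $\lambda-\lambda_0=\Ot(N^{-1/2})$. Let a solution enter the window with $E=\Ot(N^{-1/2})$ and $s=T+O(1)$, where $\mathrm{Im}\,s$ is small. Then $\bg=\bm\Gamma(\tau-s)+\Ot(N^{-1/2})$ in the window, the peak time changes by $\Ot(N^{-1/2})$, and
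\begin{equation}
\dot E=\dot\lambda\,[G(\tau-s)+\Ot(N^{-1/2})].
\end{equation}
The same holds backward in time.
\end{lemma}

\begin{proof}
Continue the incoming orbit to time $T$ at constant $\lambda$. By Eq.~(\ref{Eq.chart}), it arrives within $\Ot(N^{-1/2})$ of $\bm\Gamma(T-s)$. The vector fields involved differ by $\Ot(N^{-1/2})$, and Gronwall's inequality over the window costs a factor $e^{CL}=\Ot(1)$. We apply it to the incoming orbit, then to the true solution, and then to the outgoing orbit continued back to $T$. The chart $(s,E)$ and Eq.~(\ref{Eq.energy}) give the remaining claims.
\end{proof}

\subsection{Profiles of small steps}

By Lemma~\ref{L.step}, a step lowers the energy by the convolution of $-\dot\lambda$ with $G$. We need two kinds of profile. The first is nonnegative and has an almost exactly exponential response.

\begin{lemma}\label{L.lens}
There is a smooth function $m\ge0$, supported in $|\tau|\le L\asymp\ln\ln N$, such that $m=\Ot(1)$, $m\ge c$ on $[-1,1]$, and
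\begin{equation}
(G*m)(s)=e^{\kappa s}+O(1/N)
\end{equation}
uniformly on bounded subsets of the strip $|\mathrm{Im}\,s|\le1$.
\end{lemma}

\begin{proof}
Put $w=e^{\kappa s}$ and $e^{\kappa\tau}=\tan\phi$. Then
\begin{equation}
\int_0^{\pi/2}\mathrm{sech}^2[\kappa(\tau-s)]\sec^2\phi\,d\phi=\int_0^{\pi/2}\frac{4w^2\sin^2\phi\,d\phi}{(w^2\cos^2\phi+\sin^2\phi)^2}=\pi w .
\end{equation}
The integrand is even, $\pi$-periodic, and analytic in a strip, uniformly for $w$ in compact subsets of $\mathrm{Re}\,w>0$. The midpoint rule with nodes $\phi_i=(i-\frac12)\pi/2n$, $i=1,\dots,n$, therefore has error $O(e^{-cn})$. Take $n=\lceil\ln^2N\rceil$. The rule places positive weights $(\pi/2n)\sec^2\phi_i$, of total mass $O(n^2)$, at the times $\kappa^{-1}\ln\tan\phi_i=O(\ln n)$. The weight in $[-1,1]$ is at least $c$. Convolve this measure with a fixed smooth nonnegative bump that is positive on $[-2,2]$. This multiplies $e^{\kappa s}$ by a positive constant, and normalization gives $m$.
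\end{proof}

The second kind may change sign, and it reproduces any analytic response.

\begin{lemma}\label{L.mask}
Let $I\subset[-C,C]$ be an interval of length at least $c$. Let $f$ be real on $I$, and holomorphic with $|f|\le P$ within distance $c$ of $I$, where $P\ge2$. There is a smooth real function $\rho$, supported in $[-1,1]$, with
\begin{equation}
\|G*\rho-f\|_{C^1(I)}\le1/P,\qquad\|\rho\|_{C^1}\le\exp(C\ln^2P).
\end{equation}
\end{lemma}

\begin{proof}
With $\mu=\tanh\kappa s$ and $w=\tanh\kappa\tau$, we have
\begin{equation}
(G*\rho)(s)=\frac{2(1-\lambda_0)}{\kappa}(1-\mu^2)\int\frac{\rho\,dw}{(1-\mu w)^2}.
\end{equation}
Divide $f$ by the prefactor. The Chebyshev series in $\mu$ of the quotient converges geometrically. Hence a polynomial $\sum_lp_l\mu^l$ of degree $O(\ln P)$, with $|p_l|\le P^C$, approximates it to $1/(CP)$ in $C^1$.

Let $\varphi(w)\propto e^{-1/(1-w^2)}$ be the standard bump of unit mass, which obeys $|\varphi^{(l)}|\le e^{C(l+1)^2}$. Put $\varphi_h(w)=\varphi(w/h)/h$ and $\rho=\sum_l(-1)^lp_l\varphi_h^{(l)}(w)/(l+1)!$. Integration by parts turns the integral into $\sum_lp_l\mu^l\int\varphi_h(w)(1-\mu w)^{-l-2}dw$. This differs from the polynomial by at most $P^Ch$ in $C^1$. Taking $h=P^{-C'}$ with $C'$ large proves both bounds.
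\end{proof}

\subsection{Superpositions of coherent spin states}

To lift the classical motion to the quantum one, we superpose coherent states along a curve, following the idea of Paul and Uribe~\cite{PU}. We need error bounds that survive passages near the saddle, so we derive them here.

Let $\eta(u,\tau)\in\mathbb C^2$ be a family of unit spinors, labeled by $u$, that solve
\begin{equation}
i\dot\eta=h_1\eta,\qquad h_1=-(z\sigma_z+\lambda\sigma_x)/2+z^2/4,\qquad z=\langle\eta|\sigma_z|\eta\rangle .
\end{equation}
Their Bloch vectors $\bg(u,\tau)$ obey Eq.~(\ref{Eq.mf}). We choose the phases so that $\langle\eta|\partial_u\eta\rangle=0$. This condition is preserved in time, because $\langle\eta|\partial_uh_1|\eta\rangle=0$. Thus $\partial_u\eta=N^{-1/2}\ell\,\eta^\perp$, where $\eta^\perp$ is a unit spinor orthogonal to $\eta$ and $\ell=\sqrt N|\partial_u\bg|/2$. Let $|l_u\rangle$ be the symmetric state with $l$ atoms in $\eta^\perp$ and the others in $\eta$. We define
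\begin{equation}
\Psi_\tau[f]=(2\pi)^{-1/4}\int f(u)\,\ell^{1/2}\,|0_u\rangle\,du .
\label{Eq.line}
\end{equation}

We call the family \emph{regular with scale} $r(\tau)\in[1,C\sqrt N]$ on a compact interval $I$ if two conditions hold. First, $\bg$ is holomorphic in $u$ on a fixed complex neighborhood of $I$, where $\sqrt N|\partial_u\bg|\le Cr$. Second, $\sqrt N|\bg(u)-\bg(u')|\ge cr|u-u'|$ on $I$. The scale $r$ is the length of the curve in units of the width of a coherent state.

For $l=0,1$ and $D=|\bg(u)-\bg(u')|$, the identity $|\langle\eta(u)|\eta(u')\rangle|^2=1-D^2/4$ gives $|\langle l_u|l_{u'}\rangle|\le(1+ND^2)e^{-(N-2)D^2/8}$. For a regular family, Schur's test then yields
\begin{equation}
\Big\|\int_If(u)|l_u\rangle\,du\Big\|\le Cr^{-1/2}\|f\|_2 .
\label{Eq.schur}
\end{equation}

\begin{lemma}\label{L.transport}
Let the family be regular between $\tau_a$ and $\tau_b$, in either order, and let $f$ be supported inside $I$. Then
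\begin{equation}
\big\|\mathcal U(\tau_b,\tau_a)\Psi_{\tau_a}[f]-\Psi_{\tau_b}[fe^{i\theta}]\big\|\le C\|f\|_{C^1}\left|\int_{\tau_a}^{\tau_b}\frac{1+|\tau-\tau_a|}{r(\tau)}d\tau\right|,
\label{Eq.transport}
\end{equation}
where $\theta(u)=\frac12\int_{\tau_a}^{\tau_b}(\partial_uz)^2/(\partial_u\bg\cdot\partial_u\bg)\,d\tau$. The phase $\theta$ is holomorphic and $O(|\tau_b-\tau_a|)$ on a fixed neighborhood of $I$.

Suppose further that $\rho(\tau)/N$ is added to $\lambda$ in $\mathcal U$ only, where $|\rho|\le N^{o(1)}$ and $\rho$ is supported in $[\tau_b-2,\tau_b]$, on which $r\asymp\sqrt N$. Then $\theta$ gains the term $\frac12\int\rho x\,d\tau$, and the error grows by at most $N^{-1/2+o(1)}\|f\|_{C^1}$.
\end{lemma}

\begin{proof}
Put $\zeta=\langle\eta^\perp|\sigma_z|\eta\rangle$, so that $\mathrm{Re}\,\zeta=\partial_uz/|\partial_u\bg|$. Cauchy's estimate gives $|\partial_u^2\bg|\le C|\partial_u\bg|$ near $I$. Since $\partial_u\eta=\frac12(\partial_u\bg\cdot\bm\sigma)\eta$, the quantities $\partial_u\eta^\perp$, $\partial_u\zeta$, and $\partial_u\ln\ell$ are bounded. Also $N|\partial_u\bg\cdot\partial_u\bg|\ge cr^2$ on a smaller complex neighborhood, which proves the claim about $\theta$.

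The Hamiltonian equals the sum of $h_1$ over the atoms minus $(J_z-Jz)^2/N$. Direct calculation gives
\begin{align}
(i\partial_\tau-\mathcal H)|0_u\rangle&=\frac{|\zeta|^2}{4}|0_u\rangle-\frac{z\zeta}{2\sqrt N}|1_u\rangle+\frac{\zeta^2}{4}\sqrt{2-2/N}\,|2_u\rangle,\\
\partial_u|1_u\rangle&=-\ell|0_u\rangle+\langle\eta^\perp|\partial_u\eta^\perp\rangle|1_u\rangle+\ell\sqrt{2-2/N}\,|2_u\rangle .
\end{align}
Eliminating $|2_u\rangle$, we obtain
\begin{equation}
(i\partial_\tau-\mathcal H)|0_u\rangle=\frac{|\zeta|^2+\zeta^2}{4}|0_u\rangle+\frac{\zeta^2}{4\ell}\partial_u|1_u\rangle+O(r^{-1})|1_u\rangle .
\label{Eq.residual}
\end{equation}

Differentiating the spinor equation with respect to $u$ gives $\dot\ell=-\ell\,\mathrm{Im}(\zeta^2)/2$. Therefore $A=fe^{i\theta}\ell^{1/2}$, with $\theta$ integrated up to $\tau$, obeys $\dot A=i(|\zeta|^2+\zeta^2)A/4$. This cancels the first term of Eq.~(\ref{Eq.residual}) in $(i\partial_\tau-\mathcal H)\int A|0_u\rangle du$. We integrate the second term by parts. What remains is a superposition of the states $|1_u\rangle$ with coefficient at most $C\|f\|_{C^1}(1+|\tau-\tau_a|)r^{-1/2}$. Equation~(\ref{Eq.schur}) and Duhamel's formula give Eq.~(\ref{Eq.transport}).

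The perturbation adds $\frac12\rho x|0_u\rangle+O(|\rho|N^{-1/2})|1_u\rangle$ to Eq.~(\ref{Eq.residual}). The extra phase cancels the first of these terms, and its $u$ derivative is at most $N^{o(1)}$. The same estimate then applies.
\end{proof}

The next lemma connects Eq.~(\ref{Eq.line}) with a single coherent state $|\bm p\rangle$. It combines Hepp's quadratic approximation~\cite{Hepp} with the fact that a squeezed vacuum is a Gaussian superposition of coherent states on a line~\cite{Janszky}. Let $g(u)=(2\pi)^{-1/4}e^{-u^2/4}$.

\begin{lemma}\label{L.cap}
Let $|\tau_b-\tau_a|$ be fixed and $0\le\lambda\le2$. Let $\mathcal A$ be the differential at $\bm p$ of the classical flow from $\tau_a$ to $\tau_b$, and let $\bm n$ be a unit tangent vector with $|\mathcal A\bm n|=\|\mathcal A\|\equiv R$. Consider the family with
\begin{equation}
\bg(u,\tau_a)=\bm p\cos(u/\sqrt N)+\bm n\sin(u/\sqrt N).
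\label{Eq.seed}
\end{equation}
For uniformly bounded $f$ with uniformly bounded support, and up to a global phase,
\begin{equation}
\big\|\mathcal U(\tau_b,\tau_a)|\bm p\rangle-\Psi_{\tau_b}[f]\big\|\le\|f-g\|_2+1/R+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Go to the frame generated by $h_1$ at $u=0$, and identify $|l_0\rangle$ with the number states of a boson $b$. The Hamiltonian $-(J_z-Jz)^2/N$ becomes $-(\zeta b^\dag+\zeta^*b)^2/4$, with an error at most $CN^{-1/2}\|(b^\dag b+1)^2\psi\|$ on a state $\psi$. This quadratic Hamiltonian generates the linearized flow $\mathcal A$. By Duhamel's formula, the evolved state is within $o(1)$ of the vacuum stretched by $R$ along $\mathcal A\bm n$, namely
\begin{equation}
\Big(\frac{2R}{R^2+1}\Big)^{1/2}\exp\Big(\frac{R^2-1}{R^2+1}\frac{b^{\dag2}}{2}\Big)|0\rangle .
\label{Eq.sq}
\end{equation}

At time $\tau_b$ we have $\ell=R/2+o(1)$, and $|0_u\rangle$ is within $o(1)$ of the oscillator coherent state of amplitude $Ru/2$, uniformly for bounded $u$. After these replacements, Young's inequality gives $\|\Psi[f]\|\le\|f\|_2$, and a Gaussian integral gives
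\begin{equation}
\Psi[g]=\Big(\frac{2R}{R^2+2}\Big)^{1/2}\exp\Big(\frac{R^2}{R^2+2}\frac{b^{\dag2}}{2}\Big)|0\rangle .
\end{equation}
Its overlap with Eq.~(\ref{Eq.sq}) is $[1+1/(2R^2)]^{-1/2}$, so their distance is at most $1/R$.
\end{proof}

\section{Results}

\subsection{Setups}\label{Sec.setups}

As in Ref.~\cite{Hatomura19}, the initial state is the coherent spin state $|\hat{\bm x}\rangle$, the nonlinearity is constant, and $\lambda(\tau)$ is the only control. We call a schedule \emph{monotonic} if $\lambda$ is nonnegative and nonincreasing. The state at time $\tau$ is denoted by $|\psi(\tau)\rangle$.

For $\chi<0$, the figure of merit is the fidelity
\begin{equation}
\mathcal F=|\langle\mathrm{NOON}|\psi(\tau_f)\rangle|^2,\qquad|\mathrm{NOON}\rangle=(1+\Pi)|\hat{\bm z}\rangle/\sqrt2 .
\end{equation}
Parity gives $\langle J_y\rangle=\langle J_z\rangle=0$. The quantum Fisher information studied in Ref.~\cite{Hatomura19} therefore obeys $F_Q=4\langle J_z^2\rangle\ge\mathcal FN^2$. For $\chi>0$, the figure of merit is $\xi_S^2=N\langle J_z^2\rangle/\langle J_x\rangle^2$.

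The lower bounds will use the moments
\begin{equation}
a=4\langle J_z^2\rangle/N,\qquad b=4\langle J_y^2\rangle/N,\qquad w=4\langle J-J_x\rangle\ge0 ,
\end{equation}
which start from $a=b=1$ and $w=0$. From $\bm J^2=J(J+1)$ and $J^2-J_x^2\le N(J-J_x)$ we get $a+b\le w+2$. The Heisenberg equation gives $|\dot w|=4|\langle J_yJ_z+J_zJ_y\rangle|/N$. Thus, for any schedule and either sign of $\chi$,
\begin{equation}
|\dot w|\le2\sqrt{ab}\le a+b\le w+2 .
\label{Eq.moments}
\end{equation}

\subsection{Generation of cat states}\label{Sec.cat}

\begin{theorem}\label{T.cat}
Let $\chi<0$ and fix $v\ge1$. For all sufficiently large $N$ there is an infinitely differentiable monotonic schedule with $\lambda(0)=2$, $\lambda(\tau_f)=0$, $|\dot\lambda|\le v$, and
\begin{equation}
\tau_f\le\frac{4\ln N}{\sqrt{1-1/(25v^4)}}<4.1\ln N,
\label{Eq.main}
\end{equation}
such that $\mathcal F\to1$ and $F_Q/N^2\to1$ as $N\to\infty$. Conversely, for $N\ge3$, every schedule, monotonic or not, obeys $e^{\tau_f}\ge N\mathcal F-\sqrt N$.
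\end{theorem}

The order of the converse is known~\cite{CLY,Yin}, and this form follows quickly. Equation~(\ref{Eq.moments}) gives $w+2\le2e^\tau$. In the NOON state, $\langle J_x\rangle=0$ and $\langle J_x^2\rangle=N/4$. A state of fidelity $\mathcal F$ therefore has $\langle J_x\rangle\le(1-\mathcal F)N/2+\sqrt N/2$, that is, $w\ge2(N\mathcal F-\sqrt N)$.

The schedule that proves Eq.~(\ref{Eq.main}) falls quickly to a value near $1/2$, stays on three plateaus separated by two small steps, and then falls quickly to zero. On the first plateau the state spreads along the two loops of the separatrix. By parity it suffices to follow the loop with $z>0$. The first step gives each part of the wave packet a slightly different energy, and hence a different period. This is arranged so that the packet returns with the right density. The second step takes more energy from the parts that lag behind, so that all parts reach the pole together.

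We prove this by evolving one family forward from $\hat{\bm x}$ and another backward from $\hat{\bm z}$, and matching them during the second step. It suffices to reach a norm error of $4\epsilon$ for each fixed $\epsilon>0$ and all large $N$, since $\epsilon$ can then be sent to zero slowly with $N$.

We use two large constants, $M$ and $\tau_0$, chosen in this order after $\epsilon$, and we put
\begin{equation}
\delta=M/\sqrt N,\qquad K=\ln^4N .
\end{equation}
The limit $N\to\infty$ is taken last. Let $S$ be a smooth step from $0$ to $1$ on $[0,1]$, flat at both ends, with $0\le S'\le3/2$.

\paragraph{Final ramp.}
Let $d=1/v$, and set $\lambda(\tau_f-t)=\lambda_0S(t/d)$ for $0\le t\le d$. Follow the solution that ends at $\hat{\bm z}$ backward in time. Equation~(\ref{Eq.mf}) shows that $|x+iy|$ grows at a rate at most $\lambda$. Hence $|x+iy|\le\lambda t$ and $|x|\le\lambda t^2/2$. By Eq.~(\ref{Eq.energy}), its energy at the start of the ramp satisfies
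\begin{equation}
|E-(\lambda_0-\tfrac12)|\le\lambda_0^2d^2/4\le0.09\,d^2 .
\end{equation}
For large $N$, the intermediate value theorem gives a $\lambda_0$ with $|\lambda_0-\frac12|\le d^2/10$ and $E=-\delta$. We take this value for the last plateau. Then
\begin{equation}
\kappa^2\ge\tfrac14[1-1/(25v^4)],
\label{Eq.kappa}
\end{equation}
the slope is at most $0.9v$, and the solution has $z\ge0.8$ during the ramp.

\paragraph{Backward family.}
Let $\bg^-(X,\tau)$ be the family (\ref{Eq.seed}), with label $X$, for $\bm p=\hat{\bm z}$, $\tau_a=\tau_f$, and $\tau_b=\tau_f-\tau_0$.

Let $\bm n_0$ be the unit tangent vector at $\hat{\bm z}$ that the backward ramp maps to the direction of the plateau flow. The flow slows down exponentially near the saddle, so $|\mathcal A\bm n_0|\le Ce^{-\kappa\tau_0}$ for large $N$. Since $\mathcal A$ preserves area, $R\ge ce^{\kappa\tau_0}$. Moreover, $|\bm n\cdot\bm n_0|\le|\mathcal A\bm n_0|/R$ is small.

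Regard the plateau energy as a function of the final point. Its gradient at $\hat{\bm z}$ is orthogonal to $\bm n_0$ and has length $\asymp1$. With a suitable sign of $\bm n$, the energy and the last peak time on the last plateau are therefore
\begin{equation}
E^-(X)=-\delta(1+\beta X/M)+O(1/N),\qquad s_3(X)=T_3+O(N^{-1/2}),
\label{Eq.Eminus}
\end{equation}
for bounded complex $X$. Here $c\le\beta\le C$ and $|T_3-\tau_f|\le C$, with constants independent of $M$ and of large $\tau_0$. By Eq.~(\ref{Eq.period}), the preceding peak occurs at
\begin{equation}
s_2^-(X)=T_2+\kappa^{-1}\ln(1+\beta X/M)+\Ot(N^{-1/2}),\qquad T_2\equiv T_3+\kappa^{-1}\ln(c_0\delta),
\label{Eq.sminus}
\end{equation}
as long as $|\beta X/M|\le1/2$.

\paragraph{The two steps.}
One loop initially carries half of a Gaussian, whereas the pole requires a full Gaussian. Let $X_*:(0,\infty)\to\mathbb R$ be the increasing analytic bijection that converts one into the other:
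\begin{equation}
g(X_*(u))\sqrt{X_*'(u)}=\sqrt2\,g(u).
\label{Eq.Xstar}
\end{equation}
Choose $B$ and a smooth function $f^-$ supported in $[-B,B]$ with $\|f^--g\|_2\le\epsilon$. Let $I=X_*^{-1}([-B-1,B+1])$.

Apply Lemma~\ref{L.mask} to $e^{\kappa s}X_*(e^{-\kappa s})$, with $P$ a large constant. It gives a function $\rho_1$, bounded independently of $N$ and $M$, for which
\begin{equation}
Y(u)=u\,(G*\rho_1)(-\kappa^{-1}\ln u)
\end{equation}
is as close to $X_*$ in $C^1(I)$ as we wish. In particular, $Y'\ge c$ on $I$. We take $M$ so large that $\beta|\rho_1|/M\le m$ and $\beta(B+5)/M\le1/2$. The two steps are
\begin{equation}
-\dot\lambda(\tau)=\frac KN\Big(m-\frac\beta M\rho_1\Big)(\tau-T_1)+\delta\,m(\tau-T_2),\qquad T_1\equiv T_2+\kappa^{-1}\ln(c_0K/N).
\label{Eq.steps}
\end{equation}
Both are downward, and their slopes and total height are $\Ot(N^{-1/2})$. The first plateau thus lies at $\lambda_0+\Ot(N^{-1/2})$. We reach it from $\lambda=2$ during $0\le\tau\le3$ with the profile $S$, at a slope at most $0.8$.

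\paragraph{Forward family.}
Let $\bg^+(u,\tau)$ be the family (\ref{Eq.seed}) for $\bm p=\hat{\bm x}$, $\tau_a=0$, and $\tau_b=\tau_0$. The point $\hat{\bm x}$ is fixed for every $\lambda$. On the plateau, the linearized flow expands $U$ and contracts $V$ at the rate $\kappa+o(1)$. Hence $R\asymp e^{\kappa\tau_0}$. With a suitable sign of $\bm n$, at time $\tau_0$ we have
\begin{equation}
U=\alpha u/\sqrt N+O(1/N),\qquad V=O(N^{-1/2}),\qquad E=O(1/N),
\end{equation}
where $\alpha\asymp e^{\kappa\tau_0}$.

So far the times $T_i$ are fixed only relative to $\tau_f$. We now fix $\tau_f$ by requiring $T_1=\tau_0+\kappa^{-1}\ln(\sqrt N/\alpha)$. Adding $T_1$, $T_2-T_1$, and $T_3-T_2$ gives
\begin{equation}
\tau_f=\kappa^{-1}\big[\tfrac12\ln N+\ln(N/K)+\tfrac12\ln N\big]+O(1)\le2\kappa^{-1}\ln N
\end{equation}
for large $N$. Together with Eq.~(\ref{Eq.kappa}), this is Eq.~(\ref{Eq.main}).

The following estimates hold on a fixed complex neighborhood of $I$, so they may be differentiated by Cauchy's formula. The first peak occurs at
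\begin{equation}
s_1(u)=T_1-\kappa^{-1}\ln u+\Ot(N^{-1/2}).
\end{equation}
By Lemmas~\ref{L.step} and \ref{L.lens}, the energy after the first step is
\begin{equation}
E=-\frac{K}{Nu}\big[1-\beta Y(u)/M+O(1/K)\big].
\end{equation}
Equation~(\ref{Eq.period}) then gives the second peak time,
\begin{equation}
s_2^+(u)=T_2-\kappa^{-1}\ln[1-\beta Y(u)/M]+O(1/K).
\label{Eq.splus}
\end{equation}

\paragraph{Regularity.}
Let $\tau_*=T_2+1$. We claim that the forward family is regular on $I$, and the backward family on $[-B-2,B+2]$, with the scales
\begin{align}
r^+(\tau)&\asymp\sqrt N\big(e^{-\kappa|\tau-T_1|}+e^{-\kappa|\tau-T_2|}\big)&&(\tau_0\le\tau\le\tau_*),\\
r^-(\tau)&\asymp\sqrt Ne^{-\kappa(\tau-T_2)}\asymp e^{\kappa(\tau_f-\tau)}&&(\tau_*\le\tau\le\tau_f-\tau_0).
\end{align}
The constants depend on $\epsilon$ and $M$. They do not depend on $\tau_0$, provided that $\tau_0$ and then $N$ are large.

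The derivatives of $s_1$, $s_2^+$, and $s_2^-$ are bounded and bounded away from zero. In a window $|\tau-T_i|\le L$, the curve $\bm\Gamma(\tau-s_i)$ is therefore regular with the stated scale, because $\bm\Gamma$ is an embedded arc whose ends lie on the axes of the chart $(U,V)$. The correction in Lemma~\ref{L.step} has derivative $\Ot(N^{-1/2})$, which is negligible compared with $e^{-\kappa L}$.

Outside the windows, the curves lie in the chart $(U,V)$. It suffices to find a monotonic coordinate with derivative of size $r/\sqrt N$, while the derivative of the other is at most of that size. On the first plateau, this coordinate is $U$. On the second plateau, $V=e^{-\nu(\tau-s_1)}$ and $U=e^{\nu(\tau-s_2^+)}$, with $\nu=\kappa+\Ot(N^{-1/2})$. Their logarithmic derivatives are $\kappa\partial_us_1+o(1)$ and $-\kappa\partial_us_2^++o(1)$, so the larger of the two coordinates serves. On the last plateau, $\partial_XV\asymp N^{-1/2}e^{\kappa(\tau_f-\tau)}$ in the same way, while Eq.~(\ref{Eq.Eminus}) gives $\partial_XU=O(N^{-1/2})$. This proves the claim.

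Between the two steps, $r^+$ has a minimum of order $\sqrt K=\ln^2N$. For both families, the integral in Eq.~(\ref{Eq.transport}) is thus at most
\begin{equation}
Ce^{-\kappa\tau_0}+O(1/\ln N).
\label{Eq.error}
\end{equation}

\paragraph{Matching the curves and the densities.}
At time $\tau_*$, use the chart $(s,E)$ that belongs to the value $\lambda(\tau_*)$. Define $X_N(u)$ by requiring that $\bg^-(X_N(u),\tau_*)$ and $\bg^+(u,\tau_*)$ have the same coordinate $s=s(u)$. By Lemma~\ref{L.step} and Eqs.~(\ref{Eq.sminus}) and (\ref{Eq.splus}), $X_N$ is holomorphic on a fixed neighborhood of $I$, and
\begin{equation}
X_N=\frac{Y}{1-\beta Y/M}+O(1/K).
\end{equation}
With $P$ and $M$ large enough, $X_N$ is as close to $X_*$ in $C^1(I)$ as we wish. We put $f^+=(f^-\circ X_N)\sqrt{X_N'}$. This function is supported inside $I$ and bounded in $C^1$. By Eq.~(\ref{Eq.Xstar}), we can ensure that
\begin{equation}
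\|f^+-\sqrt2g\|_{L^2(0,\infty)}\le2\epsilon .
\label{Eq.density}
\end{equation}

We now compare the energies of the matched points. The forward point enters the second window with energy $\Ot(1/N)$. By Eqs.~(\ref{Eq.Eminus}) and (\ref{Eq.sminus}), the backward point has energy $-\delta e^{\kappa(s-T_2)}+\Ot(1/N)$ at the end of that window. Before meeting at $\tau_*$, they traverse complementary parts of the step. By Lemmas~\ref{L.step} and \ref{L.lens}, their energies at $\tau_*$ differ by
\begin{equation}
\delta\big[e^{\kappa(s-T_2)}-(G*m)(s-T_2)\big]+\Ot(1/N)=\Ot(1/N).
\end{equation}
This cancellation is the reason for the exponential profile. Writing $\bm a(u)=\bg^+(u,\tau_*)$ and $\bm b(u)=\bg^-(X_N(u),\tau_*)$, we conclude that
\begin{equation}
\bm a-\bm b=\Ot(1/N)
\label{Eq.match}
\end{equation}
on a fixed complex neighborhood of $I$.

\paragraph{Matching the phases.}
By Eq.~(\ref{Eq.match}), the coherent states of the two families satisfy $|0^-_{X_N(u)}\rangle=e^{i\Phi(u)}|0^+_u\rangle+\Ot(N^{-1/2})$, where $\Phi=N\arg\langle\eta^+|\eta^-\rangle$. The relation $\partial_u\eta=\frac12(\partial_u\bg\cdot\bm\sigma)\eta$ gives
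\begin{equation}
\partial_u\Phi=-N\,\frac{(\bm a\times\bm b)\cdot\partial_u(\bm a+\bm b)}{2(1+\bm a\cdot\bm b)} .
\end{equation}
After a constant is dropped, $\Phi$ is therefore holomorphic and $\Ot(1)$ near $I$.

Let $\theta^\pm$ be the phases that Lemma~\ref{L.transport} assigns to the two families at $\tau_*$. Equation~(\ref{Eq.match}) also gives $\ell^-X_N'=\ell^+[1+\Ot(1/N)]$, where $\ell^+\asymp\sqrt N$. A change of variable in Eq.~(\ref{Eq.line}) and the triangle inequality yield
\begin{equation}
\Psi^-_{\tau_*}[f^-e^{i\theta^-}]=\Psi^+_{\tau_*}[f^+e^{i(\theta^++\Theta)}]+\Ot(N^{-1/4}),\qquad\Theta=\Phi+\theta^-\circ X_N-\theta^+ .
\label{Eq.phase}
\end{equation}
Here and below we omit global phases.

The mismatch $\Theta$ is holomorphic and $\Ot(1)$ on a fixed neighborhood of $I$. The same holds when it is viewed as a function of $s(u)-T_2$, because $s'(u)\ge c$. Lemma~\ref{L.mask} with $P=(\ln N)^C$ gives a function $\rho_2$ such that
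\begin{equation}
(G*\rho_2)(s(u)-T_2)=-2\Theta(u)+o(1),\qquad\|\rho_2\|_{C^1}\le e^{C(\ln\ln N)^2}=N^{o(1)} .
\end{equation}

Our final schedule is the one built above plus $\rho_2(\tau-T_2)/N$. \emph{It is still monotonic.} The added term is supported in $|\tau-T_2|\le1$, where Eq.~(\ref{Eq.steps}) gives $-\dot\lambda\ge cN^{-1/2}$, and its own slope is at most $N^{-1+o(1)}$. By Lemmas~\ref{L.step} and \ref{L.transport}, it adds to the forward state the phase
\begin{equation}
\tfrac12\int\rho_2(\tau-T_2)\,x\,d\tau=\mathrm{const}+\Theta(u)+o(1).
\end{equation}
By Eq.~(\ref{Eq.schur}), the $o(1)$ remainder changes the state by $o(1)$. Combining Lemma~\ref{L.transport} with Eqs.~(\ref{Eq.error}) and (\ref{Eq.phase}), we obtain for the final schedule
\begin{equation}
\big\|\mathcal U(\tau_f-\tau_0,\tau_0)\Psi^+_{\tau_0}[f^+]-\Psi^-_{\tau_f-\tau_0}[f^-]\big\|\le Ce^{-\kappa\tau_0}+o(1).
\label{Eq.middle}
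\end{equation}

\paragraph{Conclusion of the proof.}
The forward spinors satisfy $\sigma_x\eta^+(u)=\eta^+(-u)$ at all times. The even amplitude $f^+(|u|)/\sqrt2$ therefore defines the state $(1+\Pi)\Psi^+_{\tau_0}[f^+]/\sqrt2$. By Lemma~\ref{L.cap} and Eq.~(\ref{Eq.density}), this state is within $2\epsilon+Ce^{-\kappa\tau_0}+o(1)$ of $|\psi(\tau_0)\rangle$. By the same lemma, $\mathcal U(\tau_f,\tau_f-\tau_0)\Psi^-_{\tau_f-\tau_0}[f^-]$ is within $\epsilon+Ce^{-\kappa\tau_0}+o(1)$ of $|\hat{\bm z}\rangle$. Since $\Pi$ commutes with $\mathcal U$, Eq.~(\ref{Eq.middle}) gives
\begin{equation}
\big\||\psi(\tau_f)\rangle-|\mathrm{NOON}\rangle\big\|\le(2+\sqrt2)\epsilon+Ce^{-\kappa\tau_0}+o(1).
\end{equation}
The right-hand side is below $4\epsilon$ when $\tau_0$ and then $N$ are large. This proves Theorem~\ref{T.cat}.

\subsection{Generation of spin squeezed states}\label{Sec.squeezed}

For $\chi>0$ and $\lambda>0$, the point $\hat{\bm x}$ is stable, and monotonicity becomes a severe restriction. A related tradeoff between time and energy is known for expanding harmonic traps~\cite{ChenMuga}. The following bounds involve no harmonic approximation.

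\begin{theorem}\label{T.squeeze}
Let $\chi>0$. For every $N$ and every monotonic schedule, the final state satisfies
\begin{equation}
\tau_f\ge\frac{\pi}{2\xi_S}-2\sqrt2,\qquad F_Q\le N(\tau_f+\sqrt2)^2,
\label{Eq.squeeze}
\end{equation}
where $F_Q$ refers to any rotation axis. In the limit $N\to\infty$, any fixed $\xi_S\in(0,1)$ is attained by a monotonic schedule with $\tau_f<\pi/(2\xi_S)$.
\end{theorem}

\begin{proof}
The quantity $a+\lambda w=4\langle\mathcal H+\lambda J\rangle$ changes only through $\lambda$. Hence
\begin{equation}
1-a(\tau)=\lambda(\tau)w(\tau)+D(\tau),\qquad D(\tau)=\int_0^\tau w\,|d\lambda|\ge0 .
\label{Eq.balance}
\end{equation}
In particular $a\le1$, and Eq.~(\ref{Eq.moments}) gives $\sqrt{w+2}\le\sqrt2+\tau$. By parity, $J_x$ is uncorrelated with $J_y$ and $J_z$. For an axis in the $yz$ plane, $F_Q\le N(a+b)\le N(w+2)$. For the $x$ axis, $F_Q\le4\langle(J-J_x)^2\rangle\le Nw$. This proves the second inequality.

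For the first, we may assume $\xi_S^2<1/2$, since it is otherwise trivial. At the final time, $a\le\xi_S^2$. The uncertainty relation $ab\ge\langle J_x\rangle^2/J^2$ gives $b\ge\xi_S^{-2}$. The maximum $W$ of $w$ on $[0,\tau_f]$ is therefore at least $W_0=\xi_S^{-2}-2$.

After any time $\tau$, the coupling can fall by at most $\lambda(\tau)$. Equation~(\ref{Eq.balance}) thus gives $1-\xi_S^2\le1-a(\tau_f)\le D(\tau)+\lambda(\tau)W$. It follows that
\begin{equation}
1-a(\tau)\ge\frac{w(\tau)}{W}\big[D(\tau)+\lambda(\tau)W\big]\ge(1-\xi_S^2)\frac{w(\tau)}{W}.
\end{equation}
We insert this into $|\dot w|\le2\sqrt{a(w+2)}$ and use the fact that $w$ runs from $0$ to $W$:
\begin{equation}
\tau_f\ge\int_0^W\frac{dw}{2\sqrt{(w+2)[1-(1-\xi_S^2)w/W]}} .
\end{equation}
Rescaling $w$ by $W$ shows that the integral increases with $W$, so we may replace $W$ by $W_0$. Since $(1-\xi_S^2)/W_0\ge\xi_S^2$, we find
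\begin{equation}
\tau_f\ge\int_0^{W_0}\frac{dw}{2\sqrt{(w+2)(1-\xi_S^2w)}}=\frac{\pi/2-2\arctan(\sqrt2\,\xi_S)}{\xi_S}\ge\frac{\pi}{2\xi_S}-2\sqrt2 .
\end{equation}

The bound is approached by the known quench to a constant $\lambda$~\cite{JD}. With $n=J-J_x$, the Heisenberg equations are
\begin{equation}
\dot J_z=-\lambda J_y,\qquad\dot J_y=(1+\lambda)J_z-(J_zn+nJ_z)/N .
\end{equation}
The Hamiltonian changes $n$ by $0$ or $\pm2$, with off-diagonal elements $O(n+1)$, so $\langle(n+1)^2\rangle\le e^{C\tau}$. At fixed $\tau$, the last term thus has norm $O(1)$ on the state, which is negligible compared with $\sqrt N$, and $\langle J_x\rangle/J\to1$. After a quarter period, $\tau_f=\pi/[2\sqrt{\lambda(1+\lambda)}]$, the linear equations give $\xi_S^2\to\lambda/(1+\lambda)$. Eliminating $\lambda$ yields $\tau_f=\pi(1-\xi_S^2)/(2\xi_S)$.
\end{proof}

For large $N$, a single quench is therefore optimal among all monotonic schedules, including the brachistochrone, to within an additive $2\sqrt2$ in time. Heisenberg scaling, $F_Q\propto N^2$, requires $\tau_f$ at least of order $\sqrt N$.

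\section{Summary}\label{Sec.summary}

We have determined, up to a constant factor, how fast a monotonic ramp of the Rabi coupling can create a NOON state in a bosonic Josephson junction. For fidelity tending to one, the shortest rescaled time lies between $\ln N-o(1)$ and $4.1\ln N$. The critical gap therefore does not limit even monotonic schedules, and neither oscillating controls nor additional interactions are needed for the optimal scaling. For spin squeezing with repulsive interaction, the shortest monotonic time in the large-$N$ limit is $\pi/(2\xi_S)+O(1)$. Theorem~\ref{T.cat} also applies to repulsive atoms that start from $|-\hat{\bm x}\rangle$, because a rotation by $\pi$ about the $z$ axis and complex conjugation map that problem onto the attractive one.

The shorter time matters under particle losses. If each atom is lost at a rate $\gamma_1$ in either mode, the probability of losing none is $e^{-\gamma_1\tau_f/|\chi|}$. For our schedules this is at least $N^{-4.1\gamma_1/|\chi|}$, whereas it falls exponentially in $N^{1/3}$ for schedules limited by the gap.

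Theorem~\ref{T.cat} is asymptotic. We have not estimated how large $N$ must be for a given fidelity, and we claim no advantage over numerically optimized schedules at present experimental sizes. The first step has a height of order $1/N$ up to logarithms, so the construction presumes a very stable coupling and a known atom number. The best coefficient of $\ln N$ for monotonic schedules, and their tolerance to control errors, remain open.

\end{document}
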